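# Non-existence of moving solitons in multi-dimensional discrete nonlinear Schrödinger lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study moving solitons of the discrete nonlinear Schrödinger equation on $\mathbb Z^d$, $d\ge2$, with a smooth on-site nonlinearity. This class includes the cubic, cubic–quintic and saturable lattices. We prove that a solution which stays exponentially localized about a point moving with a constant non-zero velocity is identically zero. There is no restriction on the amplitude, the speed, the direction of motion or the internal dynamics. The amplitudes of linear waves in the tail of the soliton serve as a split function. This function vanishes near the real roots of the dispersion relation, and we continue it analytically to the complex roots. The continuation rests on a non-resonance property of evanescent lattice waves.

## 1 Introduction

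Arrays of optical waveguides and condensates in deep optical lattices are modelled by the discrete nonlinear Schrödinger (DNLS) equation
$$
i\dot u_n+\sum_{j=1}^d\left(u_{n+e_j}+u_{n-e_j}\right)+F(|u_n|^2)u_n=0, \tag{1.1}
$$
where $u_n(t)\in\mathbb C$, $n\in\mathbb Z^d$, $t\in\mathbb R$, and $e_1,\dots,e_d$ are the coordinate vectors. The step size has been removed by a scaling of time, and the diagonal linear term by a phase factor. We assume only that
$$
F\in C^\infty([0,\infty),\mathbb R),\qquad F(0)=0. \tag{1.2}
$$
The standard examples are $F(I)=\pm I$, $F(I)=I-\beta I^2$ and $F(I)=\beta I/(1+I)$.

In the continuous equation, a Galilean transformation sets any standing soliton in motion. The lattice has no such symmetry, and it is an old question whether a soliton can move through it without radiating (see the reviews [FG08, K09]). By a *moving soliton* we mean a non-zero solution of (1.1) such that
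$$
|u_n(t)|\le Ce^{-\delta|n-ct|},\qquad n\in\mathbb Z^d,\quad t\in\mathbb R, \tag{1.3}
$$
for some $C,\delta>0$ and some velocity $c\in\mathbb R^d\setminus\{0\}$. This definition covers the exponentially localized travelling waves $u_n(t)=e^{i\omega t}\phi(n-ct)$, whose profiles solve a differential advance-delay equation. It also covers travelling breathers and solitons with aperiodic internal motion.

Standing solitons, for which $c=0$, exist in every dimension [MA94, W99]. Near the continuum limit, the energy barrier between on-site and off-site solitons is exponentially small [JW16]. This suggests good mobility, but it does not decide whether exact motion is possible.

Most work on motion concerns $d=1$. The resonance of a moving soliton with linear waves was examined in [FK99], and a normal form near the maximal group velocity was derived in [PR05]. Approximate travelling waves of the cubic lattice were shown in [BF19] to be stable for long times. For the saturable lattice, numerical and formal asymptotic computations indicate that the radiation vanishes at isolated velocities [MCKC06, OB07]. The existence of moving solitons thus appears to depend on the value of an exponentially small quantity. Lower bounds for such quantities are a recurring difficulty (see the recent account in [F26]).

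For $d\ge2$, mobile states were found numerically in saturable lattices [VJ06, NVJ11], in cubic–quintic lattices [CCMK09] and, on an extended background, in anisotropic lattices [GFB06]. As far as we know, it has remained open whether an exact moving soliton exists in any of the lattices (1.1) with $d\ge2$, even for a cubic nonlinearity and small amplitude.

A related problem is studied in the work of Iooss and Pelinovsky [IP06] on travelling kinks in Klein–Gordon chains. They treat the advance-delay equation as a spatial evolution problem, separate central and hyperbolic modes by the poles of the resolvent, and measure the obstruction to localization by a split function. Their key step is to move the parameters to a point where the central and hyperbolic eigenvalues meet. There the obstruction can be seen without a beyond-all-orders computation.

A similar meeting of eigenvalues occurs in our problem. For $d\ge2$, the spatial eigenvalues depend on a transverse wave number, and a localized solution contains all values of that wave number. We may therefore move to the point where a hyperbolic eigenvalue becomes central without changing the equation or the solution. The split function vanishes near that point because the soliton does not radiate, and it is analytic along the way. Hence the hyperbolic mode is absent from the tail as well. Repeating the argument removes all linear waves from the tail, and a resolvent estimate then shows that the solution is zero. Our main conclusion (Theorem 2) is that **for $d\ge2$ and every $F$ satisfying (1.2), equation (1.1) has no moving solitons.**

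Analytic continuation from the real to the complex part of a dispersion surface was used by Kuchment and Vainberg [KV00] to exclude embedded eigenvalues of linear operators; see [L22] for lattices. Those results require a super-exponentially decaying potential. Our potential $F(|u_n|^2)$ depends on time and may decay at an arbitrarily small exponential rate, so the nonlinear term has singularities of its own. The new part of the proof locates these singularities and shows that the continuation avoids them. The rule by which we locate them, addition of complex wave vectors, is familiar from multi-particle thresholds in scattering theory and from convolutions in resurgence theory. The passage from exponential to super-exponential decay, and then to zero, follows the general scheme of [FH82].

The paper is arranged as follows. Section 2 describes the complex roots of the dispersion relation. Section 3 introduces rates of decay that depend on the wave vector and the frequency. Section 4 defines the split function and continues it along curves of roots. Section 5 proves the non-existence theorems, and Section 6 lists the questions left open. Appendix A proves the non-resonance property, and Appendix B proves the rule for products.

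## 2 Roots of the dispersion relation and their resonances

Let $d\ge2$, and suppose that $u$ is a moving soliton. We take $\delta\le1$ and write $N_n=F(|u_n|^2)u_n$. Differentiating (1.1), we see that each time derivative of $u$ obeys (1.3) with its own constant $C$. After reflecting and permuting the axes, we have $c_1\ge c_2\ge\dots\ge c_d\ge0$ and $c_1>0$.

**Lemma 2.1.** *The velocity satisfies $c_1<2$.*

**Proof.** The norm $Q=\sum|u_n|^2>0$ is conserved. By (1.3), the function $Z(t)=\sum n_1|u_n|^2$ equals $c_1Qt+O(1)$. By (1.1),
$$
\dot Z=2\,\mathrm{Im}\sum_n\bar u_nu_{n+e_1}=2Q-\sum_n|u_{n+e_1}-iu_n|^2 .
$$
There are $\varepsilon>0$ and $R\in\mathbb N$ such that, at every time, some site $n$ has $|u_n|\ge2\varepsilon$ and $|u_{n+Re_1}|\le\varepsilon$. The last sum is therefore at least $\varepsilon^2/R$, and $c_1Q\le2Q-\varepsilon^2/R$. ∎

We may thus write
$$
c_j=2\cos\nu_j,\qquad 0<\nu_1\le\nu_2\le\dots\le\nu_d\le\frac\pi2 .
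$$
For a sequence $f_n(t)$ obeying (1.3), we define the Fourier transform in the moving frame,
$$
\hat f(k)(t)=\sum_nf_n(t)e^{-ik\cdot(n-ct)} .
$$
It is holomorphic for $|\mathrm{Im}\,k|<\delta$, with values in the space $C_b(\mathbb R)$ of bounded continuous functions of $t$. The norm of this space is denoted by $\|\cdot\|$. With $D=-i\partial_t$, equation (1.1) becomes
$$
(D-E(k))\,\hat u(k)=\hat N(k),\qquad E(k)=\sum_{j=1}^d(2\cos k_j+c_jk_j). \tag{2.1}
$$

Let $\omega$ be the frequency dual to $t$. Since $\hat f(k+2\pi l)=e^{2\pi i\,l\cdot ct}\hat f(k)$ for $l\in\mathbb Z^d$, we identify the real pairs $(k,\omega)$ and $(k+2\pi l,\omega+2\pi c\cdot l)$. The quotient is a group $X\cong\mathbb T^d\times\mathbb R$ with coordinates $k$ modulo $2\pi$ and $\Omega=\omega-c\cdot k$. Its elements are denoted by $\xi$, and it carries the flat distance.

We regard $x=n_2-c_2t$ as the evolution variable. A *root of height $b>0$* is a pair $(\xi,b)$, with $\xi=(k,\omega)\in X$, such that
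$$
\omega=E(k+ibe_2). \tag{2.2}
$$
It corresponds to a linear wave that decays like $e^{-bx}$. The imaginary part of (2.2) reads $\sin k_2=\cos\nu_2\,b/\sinh b$. We define $\gamma(b)\in[0,\frac\pi2-\nu_2]$, $H(b)$ and $g_j(s)$ by
$$
\cos(\nu_2+\gamma)=\frac{b\cos\nu_2}{\sinh b},\qquad H(b)=2\sin(\nu_2+\gamma)\cosh b-2\sin\nu_2-c_2\gamma,
$$
$$
g_j(s)=2\sin\nu_j-2\sin(\nu_j-s)-c_js .
$$
The roots are parametrized by a sign $\tau=\pm1$, the height $b$, and angles $s_j\in\mathbb T$ for $j\ne2$. With $s_2=-\gamma(b)$, they are given by
$$
k_j=\frac\pi2-\tau(\nu_j-s_j),\qquad \Omega=\tau(\Omega_0+\Delta),\qquad \Omega_0=2\sum_{j=1}^d\sin\nu_j, \tag{2.3}
$$
where
$$
\Delta=H(b)+c_2\gamma(b)-\sum_{j\ne2}\big(g_j(s_j)+c_js_j\big). \tag{2.4}
$$

A *path* is a continuous curve of roots along which $\omega$ is constant, when $k$ is lifted continuously to $\mathbb R^d$. By (2.3) and (2.4), this means that
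$$
H(b)-\sum_{j\ne2}g_j(s_j)=\text{const}. \tag{2.5}
$$
The function $g_j$ has a local minimum at $0$ and a local maximum at $2\nu_j$, with value
$$
B_j=g_j(2\nu_j)=4\sin\nu_j-2c_j\nu_j .
$$
The derivative of $4\sin\nu-4\nu\cos\nu$ is $4\nu\sin\nu$, so
$$
0<B_1\le B_j\le\tfrac43\nu_j^3. \tag{2.6}
$$
Let $[s]$ be the distance from $s$ to $2\pi\mathbb Z$. We introduce
$$
\rho_j(s)=g_j\big(\min\{[s],2\nu_j\}\big)^{1/2},\qquad \rho(s)^2=\sum_{j\ne2}\rho_j(s_j)^2,\qquad \mu=H(b)-\rho(s)^2 .
$$
We call $\mu$ the *mass* of the root. It is a continuous function on the set of roots.

**Lemma 2.2.**

1. *We have $0\le\gamma(b)\le b/\sqrt3$ and $H(b)\ge2(b/\sqrt3)^3$. The function $\sqrt H$ is strictly increasing and superadditive, and $H(0)=0$.*
2. *The functions $\rho_j$ and $\rho$ are even and subadditive. If $[s]\le2\nu_j$, then $\rho_j(s)\ge\sqrt{B_j}\,[s]/(2\nu_j)$.*
3. *On the interval $I_j=[2\nu_j-2\pi,2\nu_j]$, both $g_j$ and $g_j-\rho_j^2$ vanish at $0$ and do not increase as $s$ moves towards $0$.*

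**Proof.** Put $T=\sinh b/b$, $L=T'/T=\coth b-1/b$ and $R=(T^2-\cos^2\nu_2)^{1/2}$. The functions $L$ and $R$ increase, and $0\le L\le b/3$, $R\ge b/\sqrt3$. Differentiation gives
$$
\gamma'=\frac{L\cos\nu_2}{R},\qquad H'=2b\left(R+\frac{L^2\cos^2\nu_2}{R}\right).
$$
The two bounds in part 1 follow by integration. Since $L\le R$, the expression in parentheses increases with $b$. Hence $H(b)/b^2$ increases, and $\sqrt H$ is superadditive.

Next, $g_j'(s)=2\cos(\nu_j-s)-2\cos\nu_j$ is negative on $(2\nu_j-2\pi,0)$, and it is positive and concave on $(0,2\nu_j)$. On the latter interval, $\sqrt{g_j(s)}$ therefore increases and $\sqrt{g_j(s)}/s$ decreases. This proves part 2 for $\rho_j$, and Minkowski's inequality proves it for $\rho$.

Finally, $g_j-\rho_j^2$ is zero on $[0,2\nu_j]$. It equals $2c_j(|s|-\sin|s|)$ on $[-2\nu_j,0]$, and $g_j-B_j$ on the rest of $I_j$. This proves part 3. ∎

For a given $\sigma>0$, we define $\Lambda>\sigma$ by
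$$
H(\Lambda)=\tfrac32H(\sigma)+B_1. \tag{2.7}
$$

**Lemma 2.3.**

1. *A root with $\mu<H(\sigma)$ is joined to a root of height less than $\sigma$ by a path along which neither $b$ nor $\mu$ increases.*
2. *A root with $H(b)\le\frac32H(\sigma)$ is joined to a root of height less than $\sigma$ by a path on which $b\le\Lambda$ and $\mu\le\frac32H(\sigma)$.*

**Proof.** We determine $b$ along each path from (2.5), and stop as soon as $b\le\sigma/2$.

Represent each $s_j$ in $I_j$ and move it monotonically to $0$. By Lemma 2.2, neither $b$ nor $\mu$ increases. At the end of this descent $H(b)=\mu$. This proves part 1.

For part 2, perform the same descent. Then increase $s_1$ from $0$ to $2\nu_1$. The mass stays constant and $H(b)$ grows by $B_1$, so $b\le\Lambda$. The motion of $s_1$ from $2\nu_1$ to $2\pi$ is again a descent. Since $g_1(s+2\pi)=g_1(s)-2\pi c_1$, the whole turn lowers $H(b)$ by $2\pi c_1>0$. Finitely many turns bring the height below $\sigma$. ∎

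**Remark 1.** Lemma 2.3 uses both of our main hypotheses. If $d=1$, there is no transverse wave number to vary. If $c=0$, a full turn returns to the initial height.

The next lemma says that the roots on these paths are not reached by nonlinear interactions of heavier roots. It is proved in Appendix A.

**Lemma 2.4.** *Let $(\xi,b)$ be a root with $b\le\Lambda$ and $\mu\le\frac32H(\sigma)$. There are no roots $(\xi_a,b_a)$, $a=1,\dots,r$, with $r\ge3$ odd and with masses $\mu_a\ge H(\sigma)$, such that*
$$
\xi=\xi_1-\xi_2+\xi_3-\dots+\xi_r,\qquad b_1+\dots+b_r\le b. \tag{2.8}
$$

## 3 Frequency decompositions and rates of decay

A single exponent is too crude a measure of decay for our purpose. We shall let the exponent depend on $\xi\in X$.

For $\psi\in C_c^\infty(\mathbb R)$, the multiplier $\psi(D)$ is convolution with an integrable function, so it is bounded on $C_b(\mathbb R)$. The multiplier $\psi(D)(D-\zeta)^{-1}$ is bounded and holomorphic in $\zeta\in\mathbb C\setminus\mathrm{supp}\,\psi$.

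Fix $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and put $\Pi_{\omega,\eta}=\chi((D-\omega)/\eta)$. The norm of $\Pi_{\omega,\eta}$ does not depend on $\omega$ or $\eta$. By scaling,
$$
\|\Pi_{\omega,\eta}(D-\zeta)^{-1}\|\le C|\omega-\zeta|^{-1}\qquad\text{if }|\omega-\zeta|\ge3\eta. \tag{3.1}
$$

A *weight* is a positive Lipschitz function $w$ on $X$ that is constant outside a compact set. We write $f\in\mathcal A(w)$ if $f$ is continuous in $t$, obeys (1.3), and there are $\eta,C>0$ with the following property:

> For every real $\xi=(k,\omega)$, the function $k'\mapsto\Pi_{\omega,\eta}\hat f(k')$ continues holomorphically from real $k'$ to the $\eta$-neighbourhood in $\mathbb C^d$ of the segment $k+i[0,w(\xi)]e_2$, and its norm there is at most $C(1+\Omega^2)^{-1}$.

These neighbourhoods are convex and contain the real parts of their points. The continuations are therefore unique, and for a given cutoff they agree on overlaps. The same property holds for any narrower cutoff $\psi(D)$, since $\psi(D)=\psi(D)\Pi_{\omega,\eta}$ when $\mathrm{supp}\,\psi\subset[\omega-\eta,\omega+\eta]$. The class $\mathcal A(w)$ is a linear space, and it grows when $w$ is decreased.

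If $f$, $\dot f$ and $\ddot f$ are $O(e^{-\lambda|n-ct|})$ with $\lambda\ge\delta$, then $f\in\mathcal A(\lambda')$ for every constant $0<\lambda'<\lambda$. Indeed, both $\hat f(k')$ and $(D-c\cdot k')^2\hat f(k')$ are bounded in the relevant region, and we may apply (3.1) twice for large $|\Omega|$. In particular, $u\in\mathcal A(\delta/2)$.

Since $\hat{\bar f}(k)=\overline{\hat f(-\bar k)}$, complex conjugation replaces $w(\xi)$ by $w(-\xi)$. Products are described by the following lemma, which is proved in Appendix B.

**Lemma 3.1.** *If $f\in\mathcal A(w_1)$ and $g\in\mathcal A(w_2)$, then $fg\in\mathcal A(w)$, where $w$ is the weight*
$$
w(\xi)=\min_{\xi'\in X}\big(w_1(\xi')+w_2(\xi-\xi')\big).
$$

**Lemma 3.2.** *If $u\in\mathcal A(w)$, then $N\in\mathcal A(w^*)$, where*
$$
w^*(\xi)=\min\Big\{\sum_{a=1}^rw(\xi_a):\ r\ge3\text{ odd},\ \ \xi=\xi_1-\xi_2+\dots+\xi_r\Big\}.
$$

**Proof.** Only values $r\le3\max w/\min w$ matter in the minimum, so $w^*$ is a weight. By Lemma 3.1, each monomial $|u|^{2q}u$ with $q\ge1$ belongs to $\mathcal A(w^*)$. Taylor's formula expresses $N$ as a linear combination of such monomials with $q\le J$, plus a remainder. The remainder and its first two time derivatives are $O(e^{-(2J+3)\delta|n-ct|})$. It remains to choose $J$ with $(2J+3)\delta>\max w^*$. ∎

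## 4 Analytic continuation of the split function

Throughout this section we assume that $N\in\mathcal A(w)$. Let $\xi=(k,\omega)$ and $0\le b\le w(\xi)$. For a cutoff $\psi$ supported close to $\omega$, put
$$
Y_\psi(k')=\psi(D)\,(D-E(k'))^{-1}\hat N(k'), \tag{4.1}
$$
where the multiplier acts on the continuation of $\Pi_{\omega,\eta}\hat N$. The function $Y_\psi$ is holomorphic near the segment $k+i[0,b]e_2$, outside the nowhere dense set where $E(k')\in\mathrm{supp}\,\psi$. By (2.1), it coincides with $\psi(D)\hat u$ near $k$.

We say that $(\xi,b)$ is *removable* if, for some $\psi$ equal to $1$ near $\omega$, the function $Y_\psi$ extends holomorphically to a neighbourhood of $k+ibe_2$. The same is then true for every cutoff supported where $\psi=1$. Hence removability is an open condition. It does not depend on the choice of $w$, because the continuation of $\Pi_{\omega,\eta}\hat N$ is unique.

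**Lemma 4.1.**

1. *If $u\in\mathcal A(\lambda)$, then all points with $b\le\min\{\lambda,w(\xi)\}$ are removable.*
2. *If all roots with $b\le w(\xi)$ are removable, then $u\in\mathcal A(w)$.*

**Proof.** In part 1, the continuation of $\psi(D)\hat u$ satisfies $(D-E(k'))\psi(D)\hat u=\psi(D)\hat N$ by the identity theorem. It is therefore an extension of $Y_\psi$.

In part 2, a point with $b>0$ that is not a root is removable, since we can take $\mathrm{supp}\,\psi$ away from $E(k+ibe_2)$. Points with $b=0$ are removable by part 1. Thus all points with $0\le b\le w(\xi)$ are removable.

For $k'$ near the segment we have $|\omega-E(k')|\ge|\Omega|-C$. If $|\Omega|$ is large, the required continuation and bound follow from (3.1) and (4.1). The remaining points $(\xi,b)$ form a compact set, so one value of $\eta$ and one bound serve for all of them. The local extensions fit together, since they agree with (4.1) on a dense set. ∎

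Let now $(\xi,b)$ be a root. At $k+ibe_2$ we have
$$
\mathrm{Im}\,\partial_{k_2}E=-2\tau\sin(\nu_2+\gamma)\sinh b\ne0 .
$$
Hence $\zeta=E(k')$ and $y=(k'_j)_{j\ne2}$ are holomorphic coordinates near this point. Choose a polydisc $\{|\zeta-\omega|<3\varepsilon\}\times V$ centred at the point, so small that $\psi(D)\hat N$ is holomorphic on it whenever $\mathrm{supp}\,\psi\subset(\omega-\varepsilon,\omega+\varepsilon)$. For such $\psi$, we define the *split function* as the sequence
$$
K_q(y)=\frac1{2\pi i}\oint_{|\zeta-\omega|=2\varepsilon}(\zeta-\omega)^q\,Y_\psi(\zeta,y)\,d\zeta,\qquad q\ge0. \tag{4.2}
$$
Each $K_q$ is holomorphic in $y\in V$.

For a travelling wave of frequency $\omega$, the function $Y_\psi$ has at most a simple pole at $\zeta=\omega$. Its residue $K_0$ is proportional to the amplitude of the corresponding linear wave in the tail. The terms with $q\ge1$ are needed when the solution has other frequencies near $\omega$.

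**Lemma 4.2.** *Suppose that $b\le w(\xi)$ along a path. If one root on the path is removable, then all of them are.*

**Proof.** It suffices to show that removability is locally constant along the path. Fix a root on the path and a polydisc as above. Nearby roots on the path correspond to points of $\{\omega\}\times V$. Suppose that one of them, $(\omega,y_1)$, is removable.

Choose $\psi$ equal to $1$ near $\omega$ and with sufficiently small support. Then $Y_\psi$ extends holomorphically to the whole disc $|\zeta-\omega|<3\varepsilon$ for all $y$ near $y_1$. Hence every $K_q$ vanishes near $y_1$, and so it vanishes on $V$.

For every $y\in V$, the Laurent series of $Y_\psi$ in the annulus $\varepsilon<|\zeta-\omega|<3\varepsilon$ thus has no negative powers. Its sum is holomorphic in the polydisc. It agrees with $Y_\psi$ wherever $\zeta\notin\mathrm{supp}\,\psi$, since that set is connected. All the nearby roots are therefore removable. ∎

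## 5 Non-existence analysis of localized solutions

We first show that the tail of a moving soliton contains no linear waves.

**Theorem 1.** *Let $d\ge2$, and let $u$ be a moving soliton, with the axes ordered as in Section 2. Then $u\in\mathcal A(\lambda)$ for every constant $\lambda>0$.*

**Proof.** Let $\sigma=\sup\{\lambda:u\in\mathcal A(\lambda)\}>0$, and suppose that $\sigma<\infty$. Define $\Lambda$ by (2.7).

Let $\mathcal P$ be the set of roots with $b\le\Lambda$ and $\mu\ge H(\sigma)$. It is compact, and its elements have $b\ge\sigma$. Let $\mathcal S'$ be the set of all points
$$
(\xi_1-\xi_2+\dots+\xi_r,\ b_1+\dots+b_r),\qquad r\ge3\text{ odd},\quad(\xi_a,b_a)\in\mathcal P,
$$
and put $\mathcal S=\mathcal P\cup\mathcal S'$. Both sets are compact in every bounded range of heights. The same alternating sums of elements of $\mathcal S$ also belong to $\mathcal S'$.

For $\lambda\ge\sigma$ and $M\ge2/\sigma$, define the weight
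$$
w_{\lambda,M}(\xi)=\min\Big\{\lambda,\ \inf_{(\xi',b)\in\mathcal S}\big(b+M\,\mathrm{dist}(\xi,\xi')\big)\Big\}-\frac1M .
$$
Define $w'_{\lambda,M}$ in the same way with $\mathcal S'$ in place of $\mathcal S$. Both weights increase with $M$, and $\sigma/2\le w_{\lambda,M}\le w'_{\lambda,M}$. Consider the statement
$$
u\in\mathcal A(w_{\lambda,M})\quad\text{for all }M\ge2/\sigma. \tag{5.1}
$$
It holds for $\lambda=\sigma$, since $w_{\sigma,M}=\sigma-1/M$. We derive three consequences of (5.1) for a given $\lambda\in[\sigma,\Lambda]$.

*Step 1: the nonlinear term.* Let $\xi=\xi_1-\xi_2+\dots+\xi_r$ with $r\ge3$ odd. By the triangle inequality,
$$
\sum_{a=1}^r\Big(w_{\lambda,M_1}(\xi_a)+\frac1{M_1}\Big)\ge w'_{\lambda+2\sigma,M_1}(\xi)+\frac1{M_1}.
$$
Only boundedly many values of $r$ matter in Lemma 3.2. Taking $M_1$ large compared with $M$, we obtain
$$
N\in\mathcal A(w'_{\lambda+2\sigma,M})\quad\text{for all }M\ge2/\sigma. \tag{5.2}
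$$

*Step 2: continuation along paths.* Consider a path that ends at a height less than $\sigma$ and on which
$$
b<\lambda+2\sigma,\qquad b\le\Lambda,\qquad\mu\le\tfrac32H(\sigma). \tag{5.3}
$$
If $(\xi,b)$ lies on the path, then Lemma 2.4 shows that $\mathcal S'$ contains no point $(\xi,b')$ with $b'\le b$. By compactness, $b<w'_{\lambda+2\sigma,M}(\xi)$ for large $M$. The path is compact, so one value of $M$ serves for all its points. The end of the path is removable by part 1 of Lemma 4.1. By (5.2) and Lemma 4.2, every root on the path is removable.

*Step 3: improvement of the weight.* Put $\lambda'=\min\{\lambda+2\sigma,\Lambda\}$. By (5.2), we have $N\in\mathcal A(w_{\lambda',M})$. A root with $b\le w_{\lambda',M}(\xi)$ has $b<\lambda'$ and does not belong to $\mathcal P$. Its mass is therefore less than $H(\sigma)$. The path from part 1 of Lemma 2.3 satisfies (5.3), so this root is removable. Part 2 of Lemma 4.1 gives (5.1) with $\lambda'$ in place of $\lambda$.

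After finitely many repetitions, (5.1) holds with $\lambda=\Lambda$. Choose $b_*\in(\sigma,3\sigma)$ with $H(b_*)\le\frac32H(\sigma)$. Lemma 3.2, applied to a constant weight close to $\sigma$, gives $N\in\mathcal A(b_*)$. For any root with $b\le b_*$, the path from part 2 of Lemma 2.3 satisfies (5.3) with $\lambda=\Lambda$. By Step 2, all these roots are removable. Hence $u\in\mathcal A(b_*)$ by Lemma 4.1, which contradicts the definition of $\sigma$. ∎

We can now prove the main result.

**Theorem 2.** *Let $d\ge2$, let $F$ satisfy (1.2), and let $c\in\mathbb R^d\setminus\{0\}$. If a solution of (1.1) satisfies (1.3) for some $C,\delta>0$, then it is identically zero.*

**Proof.** Suppose that $u\ne0$, so that Theorem 1 applies. Sum the continuations of $\hat u$ over a fine partition of unity in $\omega$. The sum converges because of the factor $(1+\Omega^2)^{-1}$. Thus, for real $k_j$ with $j\ne2$, the function $\hat u$ is holomorphic in $\mathrm{Im}\,k_2>0$ and bounded in every strip $0\le\mathrm{Im}\,k_2\le b$. In the inversion formula
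$$
u_n(t)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\hat u(k)(t)\,e^{ik\cdot(n-ct)}\,dk
$$
the integrand is periodic, and we may shift the contour in $k_2$. For all $b\ge0$ we obtain
$$
\Psi(b):=\sup_{n,t}|u_n(t)|e^{b(n_2-c_2t)}\le\sup_{k\in\mathbb R^d}\|\hat u(k+ibe_2)\|<\infty. \tag{5.4}
$$
By (5.4) and (1.3), the series defining $\hat u$ and $\hat N$ converge for $\mathrm{Im}\,k_2\ge0$, and (2.1) holds there.

Fix $b\ge2$ and $k\in\mathbb R^d$. Let $k'_j=k_j$ for $j\ne2$, and let $k'_2=\alpha+ib'$ range over the disc of radius $\delta$ centred at $k_2+ib$. Since $|F(|u_n|^2)|\le Ce^{-2\delta|n-ct|}$ and $|b'-b|\le\delta$, we have $\|\hat N(k')\|\le C\Psi(b)$. Here and below, $C$ does not depend on $b$ or $k$.

For non-real $\zeta$, the inverse of $D-\zeta$ on $C_b(\mathbb R)$ has norm at most $|\mathrm{Im}\,\zeta|^{-1}$. Hence
$$
\|\hat u(k')\|\le\frac{C\Psi(b)}{|\mathrm{Im}\,E(k')|}\le\frac{Ce^{-b}\Psi(b)}{|\sin\alpha-\vartheta|},\qquad\vartheta=\frac{b'\cos\nu_2}{\sinh b'}\in[0,1].
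$$
The integral of $\big|\log|\sin\alpha-\vartheta|\big|$ over a period is bounded uniformly in $\vartheta\in[0,1]$. The function $\log\|\hat u(k')\|$ is subharmonic in $k'_2$. Averaging it over the disc gives
$$
\|\hat u(k+ibe_2)\|\le Ce^{-b}\Psi(b).
$$
With (5.4), this yields $\Psi(b)\le Ce^{-b}\Psi(b)$. Thus $\Psi(b)=0$ for large $b$, a contradiction. ∎

A moving soliton cannot emerge asymptotically either, even in the presence of dispersing radiation.

**Theorem 3.** *Let $d$, $F$ and $c$ be as in Theorem 2. Suppose that $u$ solves (1.1) for $t\ge0$ and that*
$$
|u_n(t)|\le Ce^{-\delta|n-ct|}+\varepsilon(t),
$$
*where $\varepsilon(t)\to0$ as $t\to\infty$. Then $\sup_n|u_n(t)|\to0$ as $t\to\infty$.*

**Proof.** Otherwise there are times $t_p\to\infty$ and sites $n_p$ at which $|u_{n_p}(t_p)|$ is bounded below by a positive constant. The vectors $n_p-ct_p$ are then bounded. By (1.1) and the Arzelà–Ascoli theorem, a subsequence of the translates $u_{n+n_p}(t+t_p)$ converges locally uniformly. The limit is a non-zero solution that satisfies (1.3) for all $t\in\mathbb R$. This contradicts Theorem 2. ∎

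## 6 Conclusion

We have proved that the DNLS lattice in two or more dimensions has no exponentially localized solution that moves with a constant non-zero velocity. The result holds at every amplitude and for every smooth on-site nonlinearity. In particular, the cancellation of radiation at isolated velocities that was found for the saturable chain [MCKC06, OB07] has no counterpart for $d\ge2$. The mobile states observed numerically cannot remain both exponentially localized and in uniform motion for all time. Our theorems do not restrict how long they may do so approximately.

Three questions remain open.

- Exponential localization is a hypothesis of our proof, and we have not excluded moving solutions with slower decay. Algebraic decay might occur when the frequency is a critical value of $E$.
- Lemma 2.4 was proved for isotropic nearest-neighbour coupling. Other couplings would require their own version of it.
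- In Klein–Gordon lattices there is no gauge symmetry, so all signs occur in (2.8). It would be interesting to know when the corresponding non-resonance property excludes moving breathers.

## A Proof of the non-resonance property

We prove Lemma 2.4. Suppose that (2.8) holds. Let $\tau,s,\Delta$ be the quantities in (2.3) for the root $(\xi,b)$, and let $\tau_a,s_a,\Delta_a$ be those for $(\xi_a,b_a)$.

Since $H(b_a)\ge H(\sigma)+\rho(s_a)^2$, the superadditivity of $\sqrt H$ and Minkowski's inequality give
$$
H(b)\ge\Big(\sum_a\sqrt{H(b_a)}\Big)^2\ge9H(\sigma)+\Big(\sum_a\rho(s_a)\Big)^2. \tag{A.1}
$$
On the other hand, $H(b)\le\frac32H(\sigma)+B_1$. Hence $H(\sigma)\le\frac2{15}B_1$, and
$$
H(b)\le\tfrac65B_1,\qquad\sum_a\rho(s_a)<\sqrt{B_1}. \tag{A.2}
$$
By Lemma 2.2 and (2.6), we have $2(b/\sqrt3)^3\le\frac85\nu_1^3<2\nu_2^3$. Thus $b/\sqrt3<\nu_2$, and
$$
\gamma(b)<\nu_2,\qquad\sum_a\gamma(b_a)<\nu_2. \tag{A.3}
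$$
For $j\ne2$, (A.2) gives $\rho_j(s_{a,j})<\sqrt{B_j}$, so $[s_{a,j}]<2\nu_j$. We represent $s_{a,j}$ in $(-2\nu_j,2\nu_j)$. Part 2 of Lemma 2.2 and (A.2) then give
$$
\sum_a|s_{a,j}|<2\nu_j. \tag{A.4}
$$

Define the integer $m$ by $1-2m=\tau\sum_a(-1)^{a+1}\tau_a$. Substituting (2.3) into (2.8), we find, with suitable signs,
$$
s_j\equiv2m\nu_j+\sum_a\pm s_{a,j}\pmod{2\pi},\qquad 2m\Omega_0=\sum_a\pm\Delta_a-\Delta. \tag{A.5}
$$
The congruence holds for every $j$, with $s_2=-\gamma(b)$ and $s_{a,2}=-\gamma(b_a)$.

**The case $m=0$.** By (A.5) and subadditivity, $\rho(s)\le\sum_a\rho(s_a)$. Then (A.1) gives $\mu\ge9H(\sigma)$, contrary to the hypothesis.

**The case $m\ne0$.** The congruence with $j=2$ and (A.3) show that $[2m\nu_2]<2\nu_2$. Since $2|m|\nu_2\ge2\nu_2$, this forces $(|m|+1)\nu_2>\pi$. In particular, $|m|\ge2$. By concavity of the sine on $[0,\pi/3]$,
$$
\sin\nu_j>\sin\frac\pi{|m|+1}\ge\frac{3\sqrt3}{2(|m|+1)},\qquad j\ge2. \tag{A.6}
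$$
We shall show that the second equation in (A.5) is impossible. From (2.4),
$$
\Delta_a=\mu_a+c_2\gamma(b_a)-\sum_{j\ne2}\big(g_j(s_{a,j})-\rho_j(s_{a,j})^2+c_js_{a,j}\big).
$$
The expression $g_j(s)-\rho_j(s)^2+c_js$ equals $c_js$ for $0\le s\le2\nu_j$, and $c_j(|s|-2\sin|s|)$ for $-2\nu_j\le s\le0$. In both cases its modulus is at most $c_j|s|$. Also $0\le\mu_a\le H(b_a)$ and $\sum_aH(b_a)\le H(b)$. Using (A.3) and (A.4), we get
$$
\sum_a|\Delta_a|\le H(b)+c_2\nu_2+\sum_{j\ne2}2c_j\nu_j .
$$
Directly from (2.4) and (A.3),
$$
|\Delta|\le H(b)+c_2\nu_2+\sum_{j\ne2}(2+2\sin\nu_j).
$$
Insert these bounds and (A.2) into (A.5), and group the terms:
$$
\begin{aligned}
4|m|\sum_{j=1}^d\sin\nu_j\le{}&\Big(2\sin\nu_1+2c_1\nu_1+\tfrac32B_1\Big)+\Big(2+2c_2\nu_2+\tfrac9{10}B_1\Big)\\
&+\sum_{j\ge3}\big(2+2\sin\nu_j+2c_j\nu_j\big).
\end{aligned} \tag{A.7}
$$
Recall that $B_j+2c_j\nu_j=4\sin\nu_j$. We compare the two sides of (A.7) term by term.

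- The first group is at most $8\sin\nu_1\le4|m|\sin\nu_1$.
- The second group is at most $2+4\sin\nu_2$, since $B_1\le B_2$. This is less than $4|m|\sin\nu_2$, because (A.6) gives $4(|m|-1)\sin\nu_2>2\sqrt3$.
- For $j\ge3$ we have $2c_j\nu_j\le4\nu_j(\frac\pi2-\nu_j)\le\pi^2/4$, while (A.6) gives $(4|m|-2)\sin\nu_j>3\sqrt3>2+\pi^2/4$. The $j$-th term is therefore less than $4|m|\sin\nu_j$.

The right side of (A.7) is thus strictly smaller than the left side. This contradiction proves Lemma 2.4. ∎

## B Proof of the rule for products

We prove Lemma 3.1. The function $w$ is positive and Lipschitz. For large $|\Omega|$ it equals the smaller of $\min w_1+w_2(\infty)$ and $w_1(\infty)+\min w_2$. Hence it is a weight.

The transform of $fg$ is the average of the periodic function $q\mapsto\hat f(q)\hat g(k'-q)$ over a period. The entire function
$$
\Theta(q)=\prod_{j=1}^d\frac1{\sqrt\pi}\int_{-\pi}^\pi e^{-(q_j-s)^2}ds
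$$
has Gaussian decay in horizontal strips and satisfies $\sum_{l\in\mathbb Z^d}\Theta(q+2\pi l)=1$. For real $k'$ we therefore have
$$
\widehat{fg}(k')=(2\pi)^{-d}\int_{\mathbb R^d}\Theta(q)\,\hat f(q)\,\hat g(k'-q)\,dq .
$$

Let $\eta$ be admissible for both $f$ and $g$, and put $\varepsilon=\eta/6$. Choose $\psi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$, and put $\psi_p(D)=\psi(D/\varepsilon-p)$. Fix a real $\xi=(k,\omega)$. The spectrum of a product of functions of $t$ lies in the sum of their spectra. Hence
$$
\Pi_{\omega,\varepsilon}\widehat{fg}(k')=(2\pi)^{-d}\sum_{p\in\mathbb Z}\Pi_{\omega,\varepsilon}\int_{\mathbb R^d}\Theta(q)\,\big[\psi_p(D)\hat f(q)\big]\,\big[\Pi_{\omega-p\varepsilon,3\varepsilon}\,\hat g(k'-q)\big]\,dq. \tag{B.1}
$$

For $0\le b\le w(\xi)$, deform the contour of the $p$-th integral to $q+i\beta(q)e_2$, $q\in\mathbb R^d$, where
$$
\beta(q)=\frac{b\,w_1(q,p\varepsilon)}{w_1(q,p\varepsilon)+w_2(k-q,\omega-p\varepsilon)} .
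$$
The denominator is at least $w(\xi)\ge b$. Therefore
$$
0\le\beta(q)\le w_1(q,p\varepsilon),\qquad 0\le b-\beta(q)\le w_2(k-q,\omega-p\varepsilon).
$$
If $k'$ lies in the ball of radius $\varepsilon$ about $k+ibe_2$, both bracketed factors in (B.1) are defined and holomorphic near the new contour. The functions $\beta$ are uniformly bounded and uniformly Lipschitz. The norm of the deformed expression is thus at most
$$
C\sum_{p}\int_{\mathbb R^d}\frac{e^{-|q|}\,dq}{\big(1+(p\varepsilon-c\cdot q)^2\big)\big(1+(\Omega-p\varepsilon+c\cdot q)^2\big)}\le\frac{C'}{1+\Omega^2},
$$
with constants independent of $\xi$ and $b$.

For each $b$, we have obtained a holomorphic function of $k'$ on the ball about $k+ibe_2$. If $k'$ lies in the balls for two values of $b$, then it lies in the balls for all intermediate values. Cauchy's theorem in the variable $q_2$ then shows that the two functions agree at $k'$. For $b=0$ the contour is real, and we recover (B.1). These functions form the required continuation of $\Pi_{\omega,\varepsilon}\widehat{fg}$ to the $\varepsilon$-neighbourhood of $k+i[0,w(\xi)]e_2$. ∎

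## References

[BF19] J. Bernier and E. Faou, Existence and stability of traveling waves for discrete nonlinear Schrödinger equations over long times, SIAM J. Math. Anal. 51 (2019), 1607–1656.

[CCMK09] C. Chong, R. Carretero-González, B. A. Malomed and P. G. Kevrekidis, Multistable solitons in higher-dimensional cubic–quintic nonlinear Schrödinger lattices, Physica D 238 (2009), 126–136.

[F26] T. E. Faver, Phase-shifted nanopteron solutions to a singularly perturbed Korteweg–de Vries equation, arXiv:2608.19097.

[FG08] S. Flach and A. V. Gorbach, Discrete breathers: advances in theory and applications, Phys. Rep. 467 (2008), 1–116.

[FH82] R. Froese and I. Herbst, Exponential bounds and absence of positive eigenvalues for N-body Schrödinger operators, Comm. Math. Phys. 87 (1982), 429–447.

[FK99] S. Flach and K. Kladko, Moving discrete breathers?, Physica D 127 (1999), 61–72.

[GFB06] J. Gómez-Gardeñes, L. M. Floría and A. R. Bishop, Discrete breathers in two-dimensional anisotropic nonlinear Schrödinger lattices, Physica D 216 (2006), 31–43.

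[IP06] G. Iooss and D. E. Pelinovsky, Normal form for travelling kinks in discrete Klein–Gordon lattices, Physica D 216 (2006), 327–345.

[JW16] M. Jenkinson and M. I. Weinstein, Onsite and offsite bound states of the discrete nonlinear Schrödinger equation and the Peierls–Nabarro barrier, Nonlinearity 29 (2016), 27–86.

[K09] P. G. Kevrekidis, *The Discrete Nonlinear Schrödinger Equation*, Springer, Berlin, 2009.

[KV00] P. Kuchment and B. Vainberg, On absence of embedded eigenvalues for Schrödinger operators with perturbed periodic potentials, Comm. Partial Differential Equations 25 (2000), 1809–1826.

[L22] W. Liu, Irreducibility of the Fermi variety for discrete periodic Schrödinger operators and embedded eigenvalues, Geom. Funct. Anal. 32 (2022), 1–30.

[MA94] R. S. MacKay and S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, Nonlinearity 7 (1994), 1623–1643.

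[MCKC06] T. R. O. Melvin, A. R. Champneys, P. G. Kevrekidis and J. Cuevas, Radiationless traveling waves in saturable nonlinear Schrödinger lattices, Phys. Rev. Lett. 97 (2006), 124101.

[NVJ11] U. Naether, R. A. Vicencio and M. Johansson, Peierls–Nabarro energy surfaces and directional mobility of discrete solitons in two-dimensional saturable nonlinear Schrödinger lattices, Phys. Rev. E 83 (2011), 036601.

[OB07] O. F. Oxtoby and I. V. Barashenkov, Moving solitons in the discrete nonlinear Schrödinger equation, Phys. Rev. E 76 (2007), 036603.

[PR05] D. E. Pelinovsky and V. M. Rothos, Bifurcations of travelling wave solutions in the discrete NLS equations, Physica D 202 (2005), 16–36.

[VJ06] R. A. Vicencio and M. Johansson, Discrete soliton mobility in two-dimensional waveguide arrays with saturable nonlinearity, Phys. Rev. E 73 (2006), 046602.

[W99] M. I. Weinstein, Excitation thresholds for nonlinear localized modes on lattices, Nonlinearity 12 (1999), 673–691.
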